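\documentclass{amsart}
\usepackage{amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title[Classification and crossing density of periodic tangles]{On the classification and the crossing density of periodic tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tangle that is periodic in one, two, or three directions is described by a link, called a motif, in the solid torus, the thickened torus, or the 3-torus. Every finite cover of a motif describes the same tangle.
We give algorithms that decide whether two arbitrary periodic tangles are equivalent and that find a minimal motif.
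In contrast, we show that the crossing numbers of the finite covers of a link in the thickened torus can reproduce the ground state energies of any two-dimensional lattice model with integer interactions.
Hence it is undecidable whether a doubly periodic diagram can be simplified by enlarging its unit cell. Moreover, some doubly periodic tangles have no optimal periodic diagram, and the optimal number of crossings per cell can be transcendental.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

\emph{Periodic tangles} are systems of curves in 3-space that repeat in $d=1$, $2$, or $3$ directions. They are the standard topological models for woven and knitted fabrics, polymers, and entangled crystals. Dividing such a tangle by a lattice of translations gives a link in $S^1\times D^2$, $T^2\times I$, or $T^3$, called a \emph{motif}.

The lattice is not part of the structure. Thus two motifs describe \emph{equivalent} tangles if some finite covers of them agree, up to isotopy and a change of basis. This relation goes back to Grishanov, Meshkov, and Omelchenko \cite{GMO}, and was developed in \cite{DLM,AEM}. Extensive tables of motifs are now available \cite{AE,Om}. The freedom to enlarge the cell raises three basic questions.
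\begin{enumerate}
\item Can one decide whether two motifs describe equivalent tangles?
\item Can one find a \emph{minimal motif}, that is, one that covers no smaller motif?
\item Can one find a periodic diagram with the fewest crossings per unit area?
\end{enumerate}

Kotorii, Mahmoudi, Matsumoto, and Yoshida \cite{KMMY} brought 3-manifold topology to this subject. They proved that two motifs are isotopic if their lifts under one and the same finite covering are isotopic. This does not answer (1), where the two coverings may differ and their degrees are unknown. They also studied the uniqueness of minimal motifs, and recorded (2) as an open problem. As for (3), Tait's first conjecture holds in thickened surfaces \cite{BK,Mah}, so a reduced alternating weave cannot be simplified in any cell. We know of no general result on (3).

\subsection{Summary of results}

We answer all three questions. The first two answers are positive, with no hypothesis on the tangles.

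\begin{thm}[Theorems \ref{thm:equivalence} and \ref{thm:minimal}]
\label{thm:main1}
Let $X$ be $S^1\times D^2$, $T^2\times I$, or $T^3$. There is an algorithm that decides whether two links in $X$ are motifs of equivalent periodic tangles. There is also an algorithm that finds a minimal motif covered by a given link in $X$.
\end{thm}

One cannot decide equivalence just by comparing minimal motifs. Indeed, Proposition~\ref{prop:many} gives a non-split doubly periodic tangle with infinitely many of them. This example also shows that the uniqueness statement \cite[Theorem 1.2]{KMMY} needs a stronger hypothesis. We do not use that statement, and its hyperbolic case is not affected.

\smallbreak

The third answer is negative in a strong sense. For a link $L$ in $T^2\times I$, let $c(L)$ be the least number of crossings in a diagram of $L$ on $T^2$. For a subgroup $\Lambda\subset\bbZ^2$ of finite index, let $L_\Lambda$ be the corresponding cover. The \emph{crossing density} of $L$ is
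\[
\bar c(L)=\inf_{\Lambda}\frac{c(L_\Lambda)}{[\bbZ^2:\Lambda]}.
\]
Since diagrams lift to covers, $\bar c(L_\Lambda)=[\bbZ^2:\Lambda]\,\bar c(L)$. Thus $\bar c$ depends only on the periodic tangle and a unit of area.

A \emph{lattice model} consists of a finite set $A$, a finite set $P\subset\bbZ^2$, both non-empty, and a function $\varphi\colon A^P\to\bbZ$. Its \emph{ground state energy} with period $\Lambda$ is
\[
E_\varphi(\Lambda)=\min_{s\colon\bbZ^2/\Lambda\to A}\ \sum_{z\in\bbZ^2/\Lambda}\varphi\bigl((s(z+p))_{p\in P}\bigr).
\]

\begin{thm}
\label{thm:main2}
From any lattice model $\varphi$ one can compute a non-split link $L$ in $T^2\times I$, an integer $a$, and a positive integer $b$ such that
\[
c(L_\Lambda)=a\,[\bbZ^2:\Lambda]+b\,E_\varphi(\Lambda)
\]
for every subgroup $\Lambda\subset\bbZ^2$ of finite index.
\end{thm}

\begin{thm}
\label{thm:main3}
The following hold for links in $T^2\times I$.
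\begin{enumerate}
\item No algorithm decides, given $L$, whether $c(L_\Lambda)=[\bbZ^2:\Lambda]\,c(L)$ for all $\Lambda$.
\item There is a doubly periodic tangle such that $c(L')>\bar c(L')$ for all of its motifs $L'$. In other words, each of its periodic diagrams can be improved in a larger cell.
\item There is a link $L$ such that $\bar c(L)$ is transcendental.
\end{enumerate}
\end{thm}

The closest earlier work to Theorem~\ref{thm:main2} is the proof by de Mesmay, Schaefer, and Sedgwick \cite{dMSS} that the crossing number of links in $S^3$ is NP-hard. From it we take the use of linking numbers to force crossings, of parallel copies as weights, and of thin loops as edges. Their weights grow with the size of the instance, whereas one choice of weights must serve for all of our covers. We achieve this by repairing the defects of a diagram locally. The optimization problem behind our links is a planar multiterminal cut problem, whose finite version is NP-hard \cite{DJPSY}. Periodic versions of NP-hardness reductions appear, for example, in \cite{Abel}. For singly periodic graphs, the crossing density was shown to be computable by Dvo\v{r}\'ak and Mohar \cite{DM}. Theorem~\ref{thm:main3} follows from Theorem~\ref{thm:main2} and known results on tilings and lattice models \cite{Berger,GR,WC}.

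We do not claim that our algorithms are efficient. The links in Theorem~\ref{thm:main2} are satellite links, and we do not know whether they can be taken to be hyperbolic.

Section~\ref{section:prelim} collects definitions and results from 3-manifold topology. Sections~\ref{section:equivalence} and~\ref{section:minimal} prove Theorem~\ref{thm:main1}. Sections~\ref{section:crossing} and~\ref{section:density} prove Theorems~\ref{thm:main2} and~\ref{thm:main3}, and use no 3-manifold theory.

\section{Preliminaries}
\label{section:prelim}

\subsection{Periodic tangles, lattices, and motifs}

Fix $d\in\{1,2,3\}$. Put $X_\infty=\bbR^d\times D^{3-d}$ and $X=X_\infty/\bbZ^d$. Links are unoriented and piecewise linear. As inputs to algorithms they have rational vertices. The lift of a link $L\subset X$ to $X_\infty$ is the periodic tangle $L_\infty$.

A \emph{lattice} is a subgroup of $\bbQ^d$ isomorphic to $\bbZ^d$. If a lattice $\Lambda$ preserves $L_\infty$, we write $L_\Lambda=L_\infty/\Lambda$. We regard $L_\Lambda$ as a link in $X$ by choosing a positive basis of $\Lambda$.

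Following \cite{KMMY}, a homeomorphism of $X$ is \emph{admissible} if it preserves the orientation, is isotopic to the identity when $d=1$, and preserves each boundary component when $d=2$. Equivalently, it is isotopic to an element of $\SL(d,\bbZ)$. We write $L\cong L'$ if an admissible homeomorphism takes $L$ to $L'$. We say that $L$ \emph{covers} $L'$ with degree $n$ if $L\cong L'_\Lambda$ for some $\Lambda\subset\bbZ^d$ of index $n$.

The tangles $L_\infty$ and $L'_\infty$ are \emph{equivalent} if some link covers both $L$ and $L'$. In this case $L'$ is a \emph{motif} of $L_\infty$. A motif $L$ is \emph{minimal} if $L\cong L'$ whenever $L$ covers $L'$.

For tangles that are invariant under lattices, write $L_\infty\approx L'_\infty$ if $L_\Lambda$ and $L'_\Lambda$ are isotopic in $X_\infty/\Lambda$ for some lattice $\Lambda$ preserving both. The group $\GL^+(d,\bbQ)$ acts on the first factor of $X_\infty$ and respects $\approx$. Set
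\[
S(L,L')=\{g\in\GL^+(d,\bbQ)\mid gL_\infty\approx L'_\infty\}.
\]
Then $L_\infty$ and $L'_\infty$ are equivalent if and only if $S(L,L')\neq\emptyset$. Since the intersection of two lattices has finite index in each, the main theorem of \cite{KMMY} can be stated as follows.

\begin{thm}[{\cite[Theorem 1.1]{KMMY}}]
\label{thm:kmmy}
If $L_\infty\approx L'_\infty$, then $L_\Lambda$ and $L'_\Lambda$ are isotopic for every lattice $\Lambda$ that preserves both tangles.
\end{thm}

\subsection{Decompositions of link complements}

We recall some facts from \cite[Sections 2--4]{KMMY}. A link is \emph{non-split} if its complement is irreducible. Every link $L\subset X$ consists of a possibly empty non-split link $L^\circ$ and \emph{summands} lying in disjoint balls, each of which is a non-split link type $J$ in the oriented $S^3$. Let $s_J(L)$ be the number of summands of type $J$. Two links are isotopic if and only if their non-split parts are isotopic and all the numbers $s_J$ agree. The non-split part lifts to the non-split part of a finite cover. Each $s_J$ is \emph{multiplicative}, meaning that it is multiplied by the degree of the cover.

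Let $L$ be non-empty and non-split. The \emph{pieces} and \emph{JSJ tori} of $L$ are those of the JSJ decomposition of its complement. Let $T_0(p,q)$ be the $(p,q)$-torus link on a torus parallel to the boundary of $S^1\times D^2$, running $p$ times along $S^1$. Let $T_1(p,q)$ be its union with the core.

\begin{enumerate}[(J1)]
\item The JSJ decomposition lifts to the JSJ decomposition of every finite cover. Each piece is hyperbolic or Seifert fibered. Its Seifert fibration is unique up to isotopy, unless $L$ is the core of the solid torus.
\item A JSJ torus is \emph{layering} if it is incompressible in $X$. The layering tori cut $X$ into thickened tori, called \emph{layers}. If there are none, we call $X$ the only layer. Each layer contains one \emph{outermost} piece. The rest of the layer is a union of solid tori and of knot complements contained in balls.
\item If $d\geq2$, a Seifert fibered outermost piece is, up to isotopy, the complement in its layer of finitely many parallel straight solid tori. We call these \emph{tubes}. The fibers are parallel to the tubes.
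\item Suppose that $d=1$, that $L$ is not the core, and that the outermost piece is Seifert fibered. Then either this piece has a boundary torus that is null-homotopic in $X$, or it is the complement of $T_0(p,q)$ or $T_1(p,q)$ with $p\neq0$.
\end{enumerate}

In \cite{KMMY}, the last two statements are given up to re-embedding. A re-embedding is needed only at boundary tori that are null-homotopic in $X$. There are no such tori in (J3), nor in the second alternative of (J4).

For a piece $M$, let $\Lambda(M)\subset\bbZ^d$ be the image of $\pi_1(M)$. If $M$ is outermost, this is the fundamental group of its layer. Otherwise it has rank at most one. We identify each tube with $S^1\times D^2$, using a fiber as the longitude. It then contains a non-empty non-split link, possibly just the core.

\subsection{Algorithms for 3-manifolds}

We use the following known algorithms; see \cite{Lac} for a survey.
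\begin{enumerate}[(a)]
\item The prime and JSJ decompositions and the Seifert fibrations of the pieces can be computed \cite{JT}.
\item The hyperbolic structure of a hyperbolic piece can be computed exactly, together with its cusp shapes and its finite isometry group \cite{Kup,Lac}.
\item A \emph{boundary pattern} is a graph without isolated vertices in the boundary of a 3-manifold. Consider compact irreducible 3-manifolds with non-empty incompressible toral boundary, carrying patterns with no component inside a disk. One can decide whether two of these are homeomorphic by a map respecting the patterns \cite[Theorem 6.1.6]{Mat}. Isotopy of links in $S^3$ and homeomorphism with $X$ are also decidable \cite{Mat,Lac}.
\end{enumerate}

Let $L$ be non-empty and non-split, and not the core of the solid torus. We call the following slopes on the boundary tori of its pieces \emph{marks}:
\begin{itemize}
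\item the fiber of an adjacent Seifert fibered piece,
\item the slopes of the two shortest lengths on a cusp of an adjacent hyperbolic piece,
\item the meridians of $L$, and the longitude of $X$ if $d=1$.
\end{itemize}
There are finitely many marks, they are computable, and admissible homeomorphisms respect them. Each JSJ torus carries at least two marks, because the fibers on its two sides do not match.

\begin{lem}
\label{lem:test}
One can decide whether two links in $X$ satisfy $L\cong L'$.
\end{lem}
\begin{proof}
By (a) and (c), we may assume that the links are non-empty and non-split. On the torus around each component, draw a meridian and attach two small chiral trees to it, exchanged by the elliptic involution of the torus. A homeomorphism between two such tori is isotopic to one respecting the patterns if and only if it preserves the orientation and the meridian slope.

If $d=1$, draw on $\partial X$ a fixed cellular graph with no symmetry, the same for both links. If $d=2$, draw one mark of $L$ on $T^2\times\{1\}$, and try in turn each mark of $L'$ on that torus. Then $L\cong L'$ if and only if (c) finds a homeomorphism for one of these choices.
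\end{proof}

\section{Equivalence of periodic tangles}
\label{section:equivalence}

\begin{thm}
\label{thm:equivalence}
Given links $L$ and $L'$ in $X$, one can compute a number $B$ with the following property. If $L_\infty$ and $L'_\infty$ are equivalent, then some link covers both $L$ and $L'$ with degrees at most $B$. Consequently, equivalence of periodic tangles is decidable.
\end{thm}

The \emph{height} of an invertible rational matrix $g$ is the least positive integer $n$ such that $ng$ and $ng^{-1}$ are integral. It is unchanged by multiplication on either side by $\SL(d,\bbZ)$. The theorem follows from a bound on heights.

\begin{prop}
\label{prop:height}
Given $L$ and $L'$, one can compute a number $h$ such that $S(L,L')$ is empty or contains an element of height at most $h$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Let $g\in S(L,L')$ have height $n\leq h$. The lattice $\Lambda=\bbZ^d\cap g\bbZ^d$ preserves $gL_\infty$ and $L'_\infty$, so Theorem~\ref{thm:kmmy} gives $L_{g^{-1}\Lambda}\cong L'_\Lambda$. Both $\Lambda$ and $g^{-1}\Lambda$ lie between $n\bbZ^d$ and $\bbZ^d$. Hence we can take $B=h^d$. To decide equivalence, apply Lemma~\ref{lem:test} to the finitely many pairs of covers of degree at most $B$.
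\end{proof}

We first treat hyperbolic pieces, by a volume argument of a kind familiar from the study of commensurability (compare \cite{GHH}).

\begin{lem}
\label{lem:hyp}
Given non-empty non-split links $L$ and $L'$, one can compute a positive integer $n$ with the following property. For every $g\in S(L,L')$ and every hyperbolic piece $M$ of $L$, there is a hyperbolic piece $M'$ of $L'$ such that
\[
n\,g\Lambda(M)\subset\Lambda(M')\quad\text{and}\quad n\,\Lambda(M')\subset g\Lambda(M).
\]
\end{lem}
\begin{proof}
The element $g$ gives a common finite cover of the two complements. By (J1), a lift $\widetilde M$ of $M$ to this cover is a regular cover both of $M$ and of a piece $M'$ of $L'$. By Mostow--Prasad rigidity, $\pi_1(M)$ and $\pi_1(M')$ lie in the normalizer of $\pi_1(\widetilde M)$ in $\mathrm{PSL}(2,\mathbb C)$, which is discrete. The volumes of cusped hyperbolic 3-orbifolds have an explicit positive lower bound \cite{Mey}. Hence the indices of both groups in the normalizer are at most a number $m$ computable from the volumes of the pieces of $L$ and $L'$. Put $n=m!$. Then $\gamma^n\in\pi_1(M')$ for all $\gamma\in\pi_1(M)$.

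Let $\alpha$ and $\alpha'$ be the homomorphisms from $\pi_1(M)$ and $\pi_1(M')$ to $\bbZ^d$. The homomorphisms $g\circ\alpha$ and $\alpha'$ agree on $\pi_1(\widetilde M)$. Since $\bbQ^d$ is torsion-free, they agree on $\pi_1(M)\cap\pi_1(M')$. Thus $n\,g\alpha(\gamma)=\alpha'(\gamma^n)$, which gives the first inclusion. The second follows by symmetry.
\end{proof}

\begin{lem}
\label{lem:solid}
Let $K$ and $K'$ be non-empty non-split links in $S^1\times D^2$, and suppose that $K$ is not a trivial closed braid $T_0(p,0)$. Then one can compute a finite set containing $S(K,K')\subset\bbQ_{>0}$. One can also compute, from $K$ alone, a bound on the degree with which $K$ covers any link.
\end{lem}
\begin{proof}
Let $z(K)$ be the number of JSJ tori and boundary tori of the complement that are null-homotopic in $X$. This number is multiplicative. If $z(K)>0$, every $g\in S(K,K')$ satisfies $z(K)=g\,z(K')$, and every covering degree divides $z(K)$.

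Suppose that $z(K)=0$. Then $\Lambda(M)\neq0$ for every piece $M$. If some piece is hyperbolic, Lemma~\ref{lem:hyp} gives the finite set. The total volume of the hyperbolic pieces is multiplicative, so it bounds the degree.

Otherwise all pieces are Seifert fibered. By (J4) and induction on the number of pieces, $K$ is obtained from the core by repeatedly replacing a component with $T_0(p,q)$ or $T_1(p,q)$ in its neighborhood, where $p\neq0$. In particular, $K$ is a closed braid, say with $m$ strands. By (J1), every motif of $K_\infty$ is of the same kind, with the same $m$. The cover of $K$ of degree $m!$ is a closed pure braid. Let $\nu(K)$ be the sum of the absolute values of the linking numbers between its components. Then $\nu$ is a multiplicative integer invariant of these motifs.

It suffices to show that $\nu(K)>0$, for then $\nu$ can replace $z$ in the first paragraph. In the closed pure braid, each cabling step replaces a strand by several strands with $k$ full twists, measured in the zero framing. Components coming from different strands of this step have linking number $k$. If $\nu(K)=0$, every such $k$ vanishes, so the closed pure braid is trivial. Then $K$ is trivial by Theorem~\ref{thm:kmmy}, contrary to the assumption.
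\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
An element $g$ lies in $S(L,L')$ if and only if
\begin{equation}
\label{eq:split}
g\in S(L^\circ,L'^\circ)\quad\text{and}\quad s_J(L)=\det(g)\,s_J(L')\ \text{for all }J.
\end{equation}
Suppose that $g\in S(L,L')$. If $L$ has a summand, then \eqref{eq:split} determines $\det g$. In any case, we may replace $g$ by $gu$ for any $u\in S(L^\circ,L^\circ)$ of determinant one.

If $L$ is empty, we can take the identity. If only $L^\circ$ is empty, we can take $\diag(\det g,1,\dots,1)$. So we assume that $L^\circ$ is non-empty. By (J1), the links $L^\circ$ and $L'^\circ$ fall under the same one of the following cases. We freely change the coordinates of each link by $\SL(d,\bbZ)$.

\smallbreak
\emph{Case 1: $d\geq2$, there is no layering torus, and the outermost piece is hyperbolic.}
The outermost pieces have $\Lambda(M)=\bbZ^d$, and the other pieces have rank at most one. Hence Lemma~\ref{lem:hyp} bounds the height of $g$.

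\smallbreak
\emph{Case 2: there is a layering torus.}
Choose coordinates in which the layering tori of both links have fundamental group $\bbZ^2$, spanned by the first two basis vectors. Then $g$ preserves $\bbQ^2$. Let $g_0$ be its restriction. If some outermost piece is hyperbolic, Lemma~\ref{lem:hyp} bounds the height of $g_0$.

Otherwise each layer contains parallel tubes. Orient them coherently, and call their total homology class $w\in\bbZ^2\setminus\{0\}$ the \emph{flux} of the layer. It is defined up to sign. In a cover of the layer of degree $n$, the total class of the tubes is $nw\in\bbZ^2$. Comparing in a common cover, we obtain
\[
g_0w=\pm|\det g_0|\,w',
\]
where $w'$ is the flux of some layer of $L'^\circ$. The fluxes on the two sides of a layering torus are linearly independent, because the fibers do not match. Hence $g_0/|\det g_0|$ lies in a computable finite set. Its determinant has absolute value $1/|\det g_0|$, so $g_0$ also lies in a computable finite set.

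This finishes the case $d=2$. If $d=3$, then
\[
g=\begin{pmatrix}g_0&*\\0&\rho\end{pmatrix},
\]
where $|\rho|$ is the ratio of the numbers of layers of $L^\circ$ and $L'^\circ$. We claim that every shear $u(x,t)=(x+tv,t)$ with $v\in\bbQ^2$ lies in $S(L^\circ,L^\circ)$. We may assume that $L^\circ$ misses the torus $t=0$. Choose $n>0$ with $nv\in\bbZ^2$. Then $\bbZ^2\times n\bbZ$ preserves both $L^\circ_\infty$ and $uL^\circ_\infty$. The maps $(x,t)\mapsto(x+\theta tv,t)$ of $T^2\times(0,n)$, for $0\leq\theta\leq1$, give an isotopy between the quotient links. This proves the claim. For a suitable $u$ the matrix $gu$ is block diagonal, and so its height is computably bounded.

\smallbreak
\emph{Case 3: $d=1$, or there is no layering torus and the outermost piece is Seifert fibered.}
Choose coordinates in which the tubes of both links are parallel to the first basis vector $e_1$. Let $K_1,\dots,K_k$ and $K'_1,\dots,K'_{k'}$ be the links in the tubes. If $d=1$, we regard $X$ as the only tube. We have $ge_1=\lambda e_1$. We may assume that $\lambda>0$: for $d\geq 2$ we also compute the bound after reversing the first two coordinates for $L$. Counting tubes shows that $g$ acts on $\bbQ^d/\bbQ e_1$ with determinant $k/k'$.

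We claim that every $u\in\SL(d,\bbQ)$ fixing $e_1$ lies in $S(L^\circ,L^\circ)$. This is trivial for $d=1$. For $d\geq2$, write $u(x,y)=(x+f(y),\bar uy)$, and choose $n$ with $n\bbZ^d\subset u\bbZ^d$. Then $X_\infty/n\bbZ^d=S^1\times Y$, where $Y$ is an annulus or a torus. Since $\det\bar u=1$, the quotients of $L^\circ_\infty$ and $uL^\circ_\infty$ both have $n^{d-1}$ tubes of each of the $k$ types. The shear by $f$ can be undone by an isotopy inside each tube. After that, the two links differ only in the choice of an orientation-preserving embedding of a disjoint union of disks in $Y$. Any two such embeddings are isotopic, which proves the claim.

We may therefore assume that $g$ is $(\lambda)$, $\diag(\lambda,k/k')$, or $\diag(\lambda,k/k',1)$. It remains to control $\lambda$. If $L$ has a summand, $\det g$ determines $\lambda$. Suppose next that some $K_j$ is not a trivial closed braid. In a common cover, the isotopy matches the tubes. It preserves their orientations, the directions of their cores, and, by (J1), their longitudes. Hence $\lambda\in S(K_j,K'_{j'})$ for some $j'$, and Lemma~\ref{lem:solid} applies. In the remaining situation, after an isotopy $L_\infty$ consists of straight lines parallel to $e_1$. It is invariant under stretching along $e_1$, so we can take $\lambda=1$.
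\end{proof}

\section{Minimal motifs}
\label{section:minimal}

\begin{thm}
\label{thm:minimal}
Given a link $L$ in $X$, one can compute a minimal motif covered by $L$. In particular, one can decide whether $L$ is minimal.
\end{thm}

Call $L$ \emph{straight} if it is isotopic to a possibly empty union of parallel straight closed curves. Up to $\cong$ there is one straight link for each number of components, so Lemma~\ref{lem:test} recognizes these links. For the other links, we bound the degree and then list the possible quotients.

\begin{lem}
\label{lem:degree}
If $L$ is not straight, one can compute a bound on the degree with which $L$ covers any link.
\end{lem}
\begin{proof}
This is an effective form of \cite[Lemma 5.2]{KMMY}. If there is a summand, the degree divides the number of summands. If there is a hyperbolic piece, the volume bounds the degree. Suppose that neither occurs.

If there is a layering torus, take the sum over the layering tori of $|\det(w_1,w_2)|$, where $w_1$ and $w_2$ are the fluxes on the two sides. This is a multiplicative positive integer, so it bounds the degree.

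Otherwise we are in Case 3 above, and some $K_j$ is not a trivial closed braid. The stabilizer of its tube has index at most $k$ in the deck group. The order of this stabilizer is the degree with which $K_j$ covers the link in a tube of the quotient. It is bounded by Lemma~\ref{lem:solid}.
\end{proof}

\begin{lem}
\label{lem:list}
Given $L$ and $n$, one can list, up to $\cong$, all links that $L$ covers with degree $n$.
\end{lem}
\begin{proof}
It suffices to compute a finite list of candidates, since Lemma~\ref{lem:test} compares their covers with $L$. Suppose that $L$ covers $L'$ with degree $n$. Then $s_J(L')=s_J(L)/n$, so we may assume that $L$ is non-empty and non-split. If $L$ is the core of the solid torus, so is $L'$ by Theorem~\ref{thm:kmmy}. We exclude this case.

The deck transformations are admissible, so they permute the marks of $L$. We decorate the boundary tori of the pieces of $L'$ with the images of these marks. The preimage of each decorating slope consists of marks. The numbers of pieces and of decorating slopes are bounded by those for $L$. The intersection numbers between decorating slopes are at most $n$ times those between marks.

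We claim that each decorated piece $M'$ of $L'$ belongs to a computable finite list. Let $M$ be a piece of $L$ that covers it. If $M$ is hyperbolic, then $M'$ is the quotient of $M$ by a subgroup of its isometry group, and these quotients can be listed.

Suppose that $M$ is Seifert fibered. The covering has degrees $n_1$ on the base and $n_2$ on a regular fiber, with $n_1n_2\leq n$. This leaves finitely many possibilities for the base orbifold of $M'$, and hence for its Seifert invariants modulo one. On each boundary torus of $M'$, choose a decorating slope other than the fiber, if there is one. If every boundary torus has one, then the Euler number of $M'$ relative to these slopes is $n_2/n_1$ times that of $M$ relative to their lifts. It thus lies in a computable finite set, and these data determine $M'$ with the chosen slopes. If some boundary torus has none, the Euler number is not needed, because we can twist along vertical annuli ending on that torus. Every other decorating slope has bounded intersection with the fiber and the chosen slope. This proves the claim.

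Each JSJ torus of $L'$ carries at least two decorating slopes. A homeomorphism of tori is determined, up to finitely many isotopy classes, by the images of two slopes. Hence there are finitely many ways to glue the decorated pieces and to perform Dehn fillings along decorating slopes. We keep the results that are homeomorphic to $X$, and take the cores of the filling tori as the link. Up to admissible homeomorphisms, each result has finitely many identifications with $X$. For $d=1$ this uses the fact that the longitude of $X$ is a decorating slope. The resulting list contains $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The empty link is minimal. Suppose that $L$ is non-empty and straight. If $d=1$, it is minimal by Theorem~\ref{thm:kmmy}. If $d\geq2$, it covers the straight knot, which is minimal by (J1) and (J3).

Otherwise Lemmas~\ref{lem:degree} and~\ref{lem:list} list all the links that $L$ covers. One that is covered with the largest degree is minimal. Finally, $L$ is minimal if and only if it is admissibly homeomorphic to the motif we have found.
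\end{proof}

The output may depend on the motif we start from.

\begin{prop}
\label{prop:many}
There is a non-split doubly periodic tangle that has a minimal motif with $2^{k+1}+1$ components for every $k\geq0$.
\end{prop}
\begin{proof}
Let $W_\infty\subset\bbR^2\times I$ consist of the \emph{wefts} $\bbR\times\{j\}\times\{2/3\}$ and the \emph{warps} $\{j\}\times\bbR\times\{1/3\}$ for $j\in\bbZ$. Let $\Lambda_k$ be generated by $(2,0)$ and $(1,2^k)$. Then $W_{\Lambda_k}$ has $2^k$ closed wefts of class $(2,0)$ and one closed warp of class $(0,2^{k+1})$. Let $L_k$ be obtained by adding a small meridian circle to each closed weft.

For $m>k$, the cover of $L_k$ corresponding to $2\bbZ\times2^m\bbZ\subset\Lambda_k$ again has one circle on each closed weft. The circles slide along the wefts, so this cover does not depend on $k$. Thus all the $L_k$ are motifs of one tangle.

The complement of $L_k$ is a union of Seifert fibered manifolds along incompressible tori. There is one for each of the two layers, and one copy of the complement of $T_1(0,1)$ for each weft. The fibers do not match. Hence $L_k$ is non-split, and this is its JSJ decomposition.

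Suppose that $L_k$ covers a link $L'$ with degree $n>1$, corresponding to a lattice $\Lambda'\supset\Lambda_k$. The deck group permutes the $2^k$ circles freely, because they are null-homotopic. Thus $n$ is even, and the tubes around the wefts are also permuted freely. Each of these tubes maps homeomorphically onto a tube of $L'$, so $(2,0)$ is primitive in $\Lambda'$ by (J3). On the other hand, the only warp covers its image with degree $n$. Hence $(0,2^{k+1}/n)\in\Lambda'$, and so $(0,2^k)\in\Lambda'$. Then $(1,0)\in\Lambda'$, a contradiction. Therefore $L_k$ is minimal.
\end{proof}

\begin{rem}
All the pieces of $L_k$ are of the types $T_2(p,q)$ and $T_1(0,q)$ allowed in \cite[Theorem 1.2]{KMMY}, which asserts a unique minimal motif. The obstruction is that the sum of two lattices can contain a shorter vector in the direction of a weft than either lattice does.
\end{rem}

\section{Crossing numbers of finite covers}
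\label{section:crossing}

In this section we prove Theorem~\ref{thm:main2}. Throughout, $\Lambda\subset\bbZ^2$ has finite index $n$. For an object on $T^2$, the subscripts $\Lambda$ and $\infty$ denote its lifts to $\bbR^2/\Lambda$ and $\bbR^2$.

\subsection{From lattice models to orientations}

Let $\Delta$ be a simplicial triangulation of $T^2$. Suppose that some triangles are declared \emph{active}, in such a way that every vertex belongs to an inactive triangle. A \emph{corner} is a pair $(t,\tau)$, where $t$ is a vertex of an active triangle $\tau$. A \emph{weight system} assigns an integer $w(t,\tau)\geq0$ to each corner, and an integer $w(t,e)>0$ to each end $t$ of each edge $e$. We require every end weight to be at least four times every corner weight.

Let $\omega$ be a choice of orientation for each edge of $\Delta_\Lambda$. A corner $(t,\tau)$ is \emph{cut} unless both sides of $\tau$ at $t$ point towards $t$. Define
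\[
F(\omega)=\sum_{e}w(\text{tail of }e,\,e)+\sum_{(t,\tau)\text{ cut}}w(t,\tau),
\qquad F(\Lambda)=\min_\omega F(\omega).
\]

\begin{lem}
\label{lem:orientation}
From a lattice model $\varphi$ one can compute such a triangulation, a weight system, and an integer $a_0$ such that $F(\Lambda)=a_0n+E_\varphi(\Lambda)$ for all $\Lambda$.
\end{lem}
\begin{proof}
After adding a constant to $\varphi$ and composing with a surjection $\{0,1\}^k\to A$, we may assume that $A=\{0,1\}^k$ and that $\varphi$ is a sum of Boolean functions $\varphi_j$.

We build a $\bbZ^2$-periodic Boolean circuit. Each cell $z$ has $k$ \emph{sources}, which carry the bits of $s(z)$. It also has a \emph{paying sink} for each $j$, which receives $\varphi_j((s(z+p))_{p})$ through AND, NOT, and copy gates. Unused outputs end at \emph{idle sinks}. Sources and sinks have degree one. Draw the circuit periodically in the plane, in general position. Replace each crossing of two wires by the planar crossover \cite{McC}
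\[
(x,y)\longmapsto\bigl(x\oplus(x\oplus y),\ (x\oplus y)\oplus y\bigr)=(y,x),
\]
where each $\oplus$ is the usual planar circuit of four NAND gates. Give each NOT gate a third, short edge leading to an idle sink. Finally, subdivide every edge several times by identity gates. The quotient is a graph $\mathcal C$ embedded in $T^2$, with all degrees at most three.

As in constraint logic \cite{HD}, we record a bit as an orientation of an edge, with $1$ meaning the direction of the signal. At a vertex, number the edges with the inputs first, and put $x_i=1$ if edge $i$ points towards the vertex and $x_i=0$ otherwise. Thus an input carries the bit $x_i$ and an output carries the bit $1-x_i$. Assign to the gates the following penalties:
\begin{align*}
\text{identity:}\quad &(x_1+x_2-1)^2,\\
\text{copy:}\quad &(x_1+x_2-1)^2+(x_1+x_3-1)^2,\\
\text{NOT:}\quad &(x_1+x_3-1)^2+(x_2+x_3-1)^2,\\
\text{AND:}\quad &x_1x_2+2x_1x_3+2x_2x_3-2x_1-2x_2-3x_3+3.
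\end{align*}
Each penalty is a non-negative integer, and vanishes exactly when the gate works correctly. For NOT, this includes that the third edge repeats the input.

Each paying sink in the plane receives the correct value provided that a certain finite set of gates works. This set includes all the gates of the crossovers on its wires. Let $r$ be the sum of the sizes of these sets over the paying sinks of one cell. Define the \emph{cost} of an orientation of $\mathcal C_\Lambda$ to be $r$ times the sum of the penalties, plus the sum of the bits at the paying sinks. A faulty gate affects at most $r$ paying sinks. Hence the cost is at least the energy of the configuration $s$ read at the sources. For every $s$, equality holds when all gates work. So the least cost is $E_\varphi(\Lambda)$. Since $x_i^2=x_i$, the cost at each vertex is an affine function plus $\sum_{i<j}q_{ij}x_ix_j$, with integers $q_{ij}\geq0$.

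Triangulate a regular neighborhood of $\mathcal C$ with one triangle for each vertex of $\mathcal C$, glued along sides dual to the edges of $\mathcal C$. Along the chains of identity gates we use zigzag strips, so that the result is simplicial. All its vertices lie on the boundary of the neighborhood. Extend it to a simplicial triangulation $\Delta$ of $T^2$, and declare the triangles of the neighborhood active. Then every vertex belongs to an inactive triangle.

A quarter turn converts orientations of edges of $\mathcal C_\Lambda$ into orientations of the dual sides, so that $x_i=1$ if and only if side $i$ runs counterclockwise around its triangle $\tau$. Suppose that side $j$ follows side $i$ counterclockwise, with common vertex $t$. Both point towards $t$ exactly when $x_i=1$ and $x_j=0$. Hence this corner contributes $w(t,\tau)(1-x_i+x_ix_j)$ to $F$. Let $w(t,\tau)$ be the coefficient of $x_ix_j$ in the cost at $\tau$, which is zero if either side is not dual to an edge of $\mathcal C$. The rest of the cost is a sum of integer functions, each depending on the orientation of a single edge. We use these functions as the end weights. Finally, we add one large constant to all end weights, which changes $F$ by a fixed multiple of $n$.
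\end{proof}

\subsection{Construction of the link}

Regard the triangles of $\Delta$ as equilateral with side one, and call the vertices of $\Delta$ \emph{terminals}. We define two graphs on $T^2$.

The \emph{lower graph} $\Gamma$ is obtained from the dual graph of $\Delta$, which meets each triangle in three segments from the center to the midpoints of the sides. In each inactive triangle, put a new vertex in the middle of each of these segments. Join each terminal of that triangle to the two nearest new vertices. The graph $\Gamma$ is embedded, and contains every terminal.

The \emph{upper graph} $H$ has as vertices the terminals and one point $m_e$ inside each edge $e$ of $\Delta$. It has a \emph{half-edge} $t\,m_e$ of weight $w(t,e)$ for each end $t$ of $e$. For each corner $(t,\tau)$ of positive weight with sides $e$ and $e'$, it has a \emph{corner edge} $m_em_{e'}$ of weight $w(t,\tau)$. With straight edges, $H$ is embedded for every position of the points $m_e$.

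Given an orientation $\omega$ of $\Delta_\Lambda$, place each $m_e$ at distance $1/10$ from the head of $e$. The graph $H_\Lambda$ misses the interiors of the inactive triangles. Apart from the terminals, an edge of $H_\Lambda$ therefore meets $\Gamma_\Lambda$ once if its ends are near different terminals, and not at all otherwise. The edges that cross $\Gamma_\Lambda$ are the half-edges at the tails and the edges of the cut corners. Their total weight is $F(\omega)$.

Let $G$ be the union of $\Gamma$ and $H$ along the terminals. Give each edge of $\Gamma$ the weight $\mu$. The positive integers $\mu$ and $N$ will be fixed in \eqref{eq:constants}. Place $\Gamma$ at height $1/3$ in $T^2\times I$. Place $H$ at height $2/3$, except that it descends to $\Gamma$ very near the terminals. The link $L$ has the following components.
\begin{itemize}
\item At each vertex of $G$ there are $N$ small concentric horizontal circles, called \emph{rings}.
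\item Along each edge $f$ of $G$, of weight $w_f$, there are $w_f$ thin flat \emph{loops} side by side. At each end of $f$, each loop passes inwards over the $N$ rings, turns around, and passes outwards under them.
\end{itemize}
Near a vertex, the projections of different loops are disjoint. A ring and a loop of $L_\infty$ are \emph{incident} if the vertex of the ring is an end of the edge of the loop. Incident components have linking number $\pm1$. Since $G_\infty$ is connected and infinite, no finite set of components of $L_\infty$ splits off. So $L$ is non-split. Let $\ell$ be the number of loops of $L$.

\begin{lem}
\label{lem:upper}
We have $c(L_\Lambda)\leq4N\ell n+4\mu F(\Lambda)$.
\end{lem}
\begin{proof}
Sliding the points $m_e$ changes $H_\Lambda$ by an isotopy of $\bbR^2/\Lambda$ that is stationary near the terminals. Apply this isotopy near height $2/3$ only, keeping the loops thin and the rings small. For every $\omega$, we obtain a diagram of $L_\Lambda$ that follows the drawing of $G_\Lambda$ associated with $\omega$. Each loop has $4N$ crossings with rings. Each crossing of an edge $f$ of $H_\Lambda$ with $\Gamma_\Lambda$ gives $4\mu w_f$ crossings. There are no others.
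\end{proof}

\subsection{The lower bound}

A \emph{short path} is a path in $H_\infty$ of the form $t\,m_e\,t'$ or $t\,m_e\,m_{e'}\,t'$, where $t$ and $t'$ are distinct terminals. Note that $t$ and $t'$ are then adjacent in $\Delta_\infty$. From now on, $\Lambda$-invariant sets are counted and weighed modulo $\Lambda$.

\begin{lem}
\label{lem:cut}
If a $\Lambda$-invariant set $C$ of edges of $H_\infty$ contains an edge of every short path, then its weight satisfies $w(C)\geq F(\Lambda)$.
\end{lem}
\begin{proof}
The set $C$ contains at least one half of each edge $e$ of $\Delta_\infty$. If it contains both, remove one of them and add all corner edges at $m_e$, equivariantly. There are at most four of these, so the weight does not increase. A short path through the removed half-edge continues along the other half or along a corner edge at $m_e$, so it still meets $C$.

We may thus assume that $C$ contains exactly one half of each edge. Let $\omega$ be the orientation for which these halves are at the tails. Consider a cut corner of positive weight, with sides $e$ and $e'$. The heads $t$ and $t'$ of these sides are distinct, so $t\,m_e\,m_{e'}\,t'$ is a short path. Its first and last edges are not in $C$, so the corner edge is. Hence $w(C)\geq F(\omega)$.
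\end{proof}

Next we attach to each short path a finite obstruction to planarity.

\begin{lem}
\label{lem:obstruction}
For each short path from $t$ to $t'$, there is a finite subgraph $Q$ of $\Gamma_\infty$ that consists of
\begin{itemize}
\item a subdivided theta graph $Z$, whose three arcs contain $t$ and two further vertices $v$ and $v'$, respectively, in their interiors,
\item a connected graph $Z'$ that is disjoint from $Z$ and contains $t'$, and
\item two edges joining $Z'$ to $v$ and to $v'$.
\end{itemize}
Moreover, no edge of $Z$ is a $\bbZ^2$-translate of another edge of $Q$.
\end{lem}
\begin{proof}
Choose an inactive triangle containing $t$. Let $Z$ be the union of the cycle of the dual graph around $t$ and the two edges of $\Gamma_\infty$ at $t$ in this triangle. Let $v$ be the center of this triangle, and let $v'$ be the center of another triangle containing $t$.

Since $\Delta$ is simplicial, the closed star of $t$ and its $\bbZ^2$-translates are disjoint disks. Call a triangle \emph{outer} if it lies in none of these disks. The complement of the disks is connected. So any two outer triangles are joined by a sequence of outer triangles, consecutive ones sharing a side.

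Delete from $\Gamma_\infty$ all vertices of $Z$ and of its translates. The centers of the outer triangles lie in one component $\Gamma'$ of the remaining graph. The third edge at $v$ leads towards the side opposite to $t$, and beyond that side is an outer triangle. So this edge ends in $\Gamma'$, and the same holds for $v'$. An inactive triangle at $t'$ has a side at $t'$ that contains no translate of $t$. This side belongs to an outer triangle, and $t'$ is joined to a vertex on its dual edge. Hence $t'\in\Gamma'$.

Let $Z'$ be a finite connected subgraph of $\Gamma'$ containing $t'$ and these neighbors of $v$ and $v'$. The last assertion holds because $Z$ embeds in $T^2$, while every other edge of $Q$ has an end in $\Gamma'$.
\end{proof}

There are finitely many short paths $\pi$ modulo $\bbZ^2$. Choose such a graph $Q_\pi$ for each of them, equivariantly. We can compute an integer $\kappa$ such that every vertex or edge of $G_\infty$ belongs to $Q_\pi\cup\pi$ for at most $\kappa$ short paths $\pi$. Let $w_{\max}$ be the largest weight in $H$, and put
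\begin{equation}
\label{eq:constants}
\mu=\kappa\,w_{\max},\qquad N=8\mu^2.
\end{equation}
These constants do not depend on $\Lambda$.

\begin{lem}
\label{lem:lower}
We have $c(L_\Lambda)\geq4N\ell n+4\mu F(\Lambda)$.
\end{lem}
\begin{proof}
Take any diagram of $L_\Lambda$ and lift it to the plane. Since isotopies lift, its components are closed curves, labeled equivariantly by the rings and loops of $L_\infty$. All choices below are $\Lambda$-equivariant.

An incident ring and loop cross at least twice, because their linking number is $\pm1$. For each incident pair, call two of its crossings \emph{forced}. There are $4N\ell n$ forced crossings. Call all other crossings \emph{extra}, and let $x$ be their number. We must show that $x\geq4\mu F(\Lambda)$.

Call a vertex $u$ of $G_\infty$ \emph{good} if one of its rings has no extra crossing, and choose such a ring $R_u$. The curves $R_u$ are simple and pairwise disjoint, and each of them meets only incident loops. Let $\beta$ be the number of vertices that are not good. Every ring at such a vertex has an extra crossing, and a crossing involves at most two rings. So at least $N\beta/2$ extra crossings involve a ring.

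Let $f$ be an edge of $G_\infty$ with good ends $u$ and $u'$. Each loop of $f$ contains two non-overlapping arcs that join $R_u$ to $R_{u'}$ and meet these rings only at their ends. This gives $2w_f$ arcs. Choose one of them, $\alpha_f$, uniformly at random and independently for each $\Lambda$-orbit of edges. Give the value $4w_fw_{f'}$ to each crossing of $\alpha_f$ and $\alpha_{f'}$, where $f$ and $f'$ lie in different $\Lambda$-orbits. A given crossing between loops of such edges lies on both chosen arcs with probability at most $1/(4w_fw_{f'})$. So the expected total value is at most the number of crossings between loops. Fix a choice for which the total value is at most this number.

Let $\gamma$ be the number of crossings between chosen arcs of two edges of $\Gamma_\infty$ in different $\Lambda$-orbits. Let $C_0$ be the set of edges of $H_\infty$ whose chosen arc crosses the chosen arc of an edge of $\Gamma_\infty$. All crossings between loops are extra, so
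\begin{equation}
\label{eq:extra}
x\geq\tfrac12N\beta+4\mu^2\gamma+4\mu\,w(C_0)=4\mu\bigl(\mu(\beta+\gamma)+w(C_0)\bigr).
\end{equation}

Call a short path $\pi$ \emph{spoiled} if $Q_\pi\cup\pi$ has a vertex that is not good, or if $Q_\pi$ has two edges in different $\Lambda$-orbits whose chosen arcs cross. There are at most $\kappa(\beta+\gamma)$ spoiled paths.

We claim that every unspoiled short path $\pi$ contains an edge of $C_0$. Suppose not, and use the notation of Lemma~\ref{lem:obstruction}. By the last assertion of that lemma, the chosen arc of an edge of $Z$ crosses the chosen arc of no other edge of $Q_\pi\cup\pi$. Consider the finite plane graph formed by the chosen rings and arcs of $Q_\pi\cup\pi$, with a vertex at every crossing. Contracting each ring to a point gives a planar graph. In it, the arcs of $Z$ contain a theta graph with $t$, $v$, and $v'$ on its three arcs. The other arcs, with the endpoints $t$, $v$, and $v'$ removed, form a connected set, since $Z'$ is connected and $\pi$ ends in $Z'$. This set is disjoint from the theta graph and is adjacent to $t$, $v$, and $v'$. Together with the two branch points of the theta graph, it forms one side of a $K_{3,3}$ minor, whose other side is $\{t,v,v'\}$. This contradicts planarity and proves the claim.

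Add to $C_0$ one edge of each spoiled path. The resulting set $C$ meets every short path, and
\[
w(C)\leq w(C_0)+\kappa\,w_{\max}(\beta+\gamma)=w(C_0)+\mu(\beta+\gamma).
\]
By \eqref{eq:extra} and Lemma~\ref{lem:cut}, we have $x\geq4\mu\,w(C)\geq4\mu F(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Lemmas~\ref{lem:orientation}, \ref{lem:upper}, and~\ref{lem:lower} give the formula with $a=4N\ell+4\mu a_0$ and $b=4\mu$. Every step of the construction is effective.
\end{proof}

\section{Crossing density of doubly periodic tangles}
\label{section:density}

We now apply Theorem~\ref{thm:main2} to three kinds of lattice models. For the link $L$ obtained from $\varphi$, we have
\begin{equation}
\label{eq:density}
\bar c(L)=a+b\,e_\varphi,\qquad\text{where}\quad e_\varphi=\inf_\Lambda\frac{E_\varphi(\Lambda)}{[\bbZ^2:\Lambda]}.
\end{equation}
A \emph{Wang tile} is a unit square with colored sides. In a tiling, the tiles are translated but not rotated, and adjacent sides have the same color.

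\begin{proof}[Proof of Theorem~\ref{thm:main3} (1)]
It is undecidable whether a given finite set of Wang tiles can tile some rectangle so that all boundary sides are white. This is the emptiness problem for recognizable picture languages \cite{GR}.

Given a set of tiles, let $A$ consist of the tiles and a blank symbol. For $s\colon\bbZ^2/\Lambda\to A$, let $U\subset\bbR^2/\Lambda$ be the union of the closed squares that carry tiles. A \emph{fault} is one of the following:
\begin{itemize}
\item an edge between two tiles whose colors on it differ,
\item an edge between a tile and a blank square, on which the tile is not white,
\item a vertex surrounded by exactly three tiles, or by exactly two diagonally opposite tiles.
\end{itemize}
Let the energy of $s$ be the number of faults minus the Euler characteristic $\chi(U)$. Both terms are sums of local contributions, so this defines a lattice model $\varphi$. The blank configuration has energy zero. If $\Lambda=\bbZ^2$, then $U$ is empty or the whole torus, so $E_\varphi(\bbZ^2)=0$. Thus $c(L)=a$.

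If a rectangle can be tiled with white boundary, one copy of it in a large blank torus has energy $-1$. Suppose that no rectangle can be so tiled. Each fault lies in exactly one component of $U$, and each component has Euler characteristic at most one. A component with Euler characteristic one and no fault would be a disk without reflex corners. It would lift to a rectangle tiled with white boundary, which is impossible. Hence $E_\varphi(\Lambda)=0$ for every $\Lambda$.

Therefore $c(L_\Lambda)=[\bbZ^2:\Lambda]\,c(L)$ for all $\Lambda$ if and only if no rectangle can be tiled with white boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3} (2)]
By Berger \cite{Berger}, there is a finite set $A$ of Wang tiles that tiles the plane, but not periodically. Let the energy count the mismatched edges. Then $E_\varphi(\Lambda)>0$ for all $\Lambda$. Repeating an $m\times m$ block of a tiling shows that $E_\varphi(m\bbZ^2)\leq2m$, so $e_\varphi=0$. Hence $c(L_\Lambda)>\bar c(L_\Lambda)$ for all $\Lambda$.

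If a motif $L'$ of $L_\infty$ satisfied $c(L')=\bar c(L')$, then so would all of its finite covers. One of these covers is also a cover of $L$, which is a contradiction.
\end{proof}

\begin{rem}
In this example, apply the drawing procedure of Lemma~\ref{lem:upper} to a tiling of the whole plane. It gives a diagram of $L_\infty$, reached by a non-periodic isotopy, with exactly $\bar c(L)$ crossings per cell on average. Thus the crossing density is attained by an aperiodic diagram, but by no periodic one.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main3} (3)]
Watson and Cubitt \cite{WC} construct a fixed classical, translation-invariant, nearest-neighbor Hamiltonian on $\bbZ^2$. Its terms are integer penalties for mismatched tiles and for rejecting computations, so it is a lattice model $\varphi$. Its ground state energy density is the limit of the least energy per site on large squares. They prove that every problem in the class $\mathsf{NEEXP}$ (nondeterministic doubly exponential time) can be solved in exponential time, given an oracle that compares this density with rational thresholds.

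This density equals $e_\varphi$. Indeed, repeating an $m\times m$ block periodically, or restricting a fixed periodic configuration to such a block, introduces an error of only $O(m)$ in the energy.

A fixed real algebraic number can be compared with a given rational number in polynomial time. If $e_\varphi$ were algebraic, we would therefore have $\mathsf{NEEXP}\subset\mathsf{EXP}$, contrary to the time hierarchy theorem. Hence $e_\varphi$ is transcendental, and so is $\bar c(L)$ by \eqref{eq:density}.
\end{proof}

\end{document}
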